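\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{\LARGE A Short Proof of the Cube--Simplex Theorem\\ for Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_s(\ell,k)$ be the least $d$ such that all simple polytopes of dimension at least $d$ have a simplex $\ell$-face or a cube $k$-face. De Loera, Fang, Guo, Lu and Zheng recently showed that $f_s(2,k)\le 2k^2-1$ and $f_s(\ell,k)\le\frac12k^2\ell\,2^k$ for $\ell,k\ge3$. We give a short proof from first principles, which also lowers the exponential bound to $2\ell k^2$. The proof tests each $k$-face at its lowest vertex only, and controls the failures by one double count.

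A brief supplement gives $f_s(\ell,k)\le 24\ell^2k$. Thus $f_s(\ell,k)$ grows linearly in either argument when the other is fixed.
\end{abstract}

\section{Introduction}

The dodecahedron and the $120$-cell have no triangles or quadrilaterals among their faces. Kalai \cite{Kalai} showed that no polytope of dimension five or more shares this property. He conjectured that, likewise, every polytope of large enough dimension has a simplex or a combinatorial cube of any prescribed dimension as a face. This note concerns the case of simple polytopes.

\begin{definition}[\cite{Kalai}]
For $\ell,k\ge2$, let $f_s(\ell,k)$ be the least $d$ such that every simple polytope of dimension at least $d$ has an $\ell$-face that is a simplex or a $k$-face that is combinatorially a cube.
\end{definition}

Kalai obtained $f_s(2,k)\le2k^2$ from Nikulin's inequality on average face numbers \cite{Nikulin} and the theorem of Blind and Blind on polytopes without triangles \cite{BB}. Finiteness for all $\ell$ is the main theorem of a recent paper of De Loera, Fang, Guo, Lu and Zheng.

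\begin{theorem}[{\cite[Theorem A]{DFGLZ}}]\label{thm:known}
Let $k\ge3$. Then $f_s(2,k)\le2k^2-1$, and $f_s(\ell,k)\le\frac12k^2\ell\,2^k$ for every $\ell\ge3$.
\end{theorem}

Their proof adds to Kalai's argument an error term that counts the triangles in a $k$-face. It uses the theorem of Blind and Blind, Barnette's lower bound theorem \cite{Barnette}, two cases of Nikulin's inequality, and an analysis of the simplex faces through a vertex.

There is a related argument of Xu \cite[Lemma 2.3]{Xu}. He works with a simple polytope in which every minimal family of facets with empty intersection has at most $q$ members ($q=10$ in his application). This condition excludes simplex $q$-faces. He finds cubes by counting the $2$-faces that are not quadrilaterals. A further argument, which recognizes a cube from the faces at one vertex, gives a threshold of order $k^{q-1}$. Table~\ref{tab:bounds} compares the bounds on $f_s$.

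\begin{table}[htbp]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Range} & \textbf{Bound on $f_s(\ell,k)$} & \textbf{Reference}\\
\midrule
$\ell=2$ & $\le 2k^2$ & \cite{Kalai}\\
$\ell=2$, $k\ge3$ & $\le 2k^2-1$ & \cite{DFGLZ}\\
$\ell,k\ge3$ & $\le \frac12k^2\ell\,2^k$ & \cite{DFGLZ}\\
$\ell,k\ge2$ & $\ge \max\{4,2(\ell-1)\}(k-1)+1$ & \cite{DFGLZ}\\
$\ell,k\ge2$ & $\le \min\{2\ell k^2,\ 24\ell^2k\}$ & Theorems \ref{thm:A} and \ref{thm:B}\\
\bottomrule
\end{tabular}
\caption{Earlier and new bounds for simple polytopes.}
\label{tab:bounds}
\end{table}

\paragraph{Our Contributions:}
\begin{itemize}
\item In Section~\ref{sec:A} we prove the following theorem, using only textbook facts about simple polytopes. It contains Theorem~\ref{thm:known}, because $2\le\frac12\,2^k$.

\begin{maintheorem}\label{thm:A}
For all $\ell,k\ge2$,
\[
f_s(2,k)\le 2k^2-1\qquad\text{and}\qquad f_s(\ell,k)\le 2(k-1)(\ell k+2)<2\ell k^2 .
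\]
\end{maintheorem}

\item In Section~\ref{sec:B}, which is not needed for Theorem~\ref{thm:A}, the same lemmas give a bound that is linear in $k$. For large $k$ it improves the earlier bounds even when $\ell=2$.

\begin{maintheorem}\label{thm:B}
For all $\ell,k\ge2$ we have $f_s(\ell,k)\le24\ell^2k$.
\end{maintheorem}
\end{itemize}

The lower bounds of \cite{DFGLZ} and its theorem on $3$-faces of general polytopes are independent of Theorem~\ref{thm:known}, and we do not revisit them.

\medskip
\noindent{\bf Notation:} We write $f_j(P)$ for the number of $j$-faces of $P$, counting $P$ as a face of itself. Faces of a simple $d$-polytope $P$ are simple, and we use two standard facts about them (see \cite[Chapters 2 and 3]{Ziegler}).
\begin{itemize}
\item[(F1)] Any $j$ edges at a vertex $v$ are the edges at $v$ of a unique $j$-face, the face they \emph{span}. This face lies in the cone with apex $v$ generated by these edges. Each $(j-1)$-face lies in exactly $d-j+1$ faces of dimension $j$.
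\item[(F2)] A face $U$ of codimension $c$ lies in exactly $c$ facets of $P$. Every other facet of $P$ that meets $U$ does so in a facet of $U$, and each facet of $U$ arises in this way exactly once.
\end{itemize}
In particular, for an edge $vu$ exactly one facet contains $u$ but not $v$. We say that the edge from $v$ \emph{ends on} that facet. For a simple $j$-polytope $F$ we put $h_1(F):=f_{j-1}(F)-j$. This is the number of facets of $F$ that miss any given vertex of $F$.

\section{A polynomial bound on $f_s(\ell,k)$: Proof of Theorem A}\label{sec:A}

We keep Kalai's starting point: in high dimension, the average $k$-face has at most slightly more than $2k$ facets. Instead of counting the triangles in such a face, we try to match each facet through its lowest vertex with an opposite facet. Failures turn out to be rare, and a face with $2k$ facets and no failure is a cube.

The first lemma is the only source of simplices. It does the work of \cite[Lemma 2.1 and Proposition 2.6]{DFGLZ}.

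\begin{lemma}\label{lem:simplex}
Let $P$ be a simple polytope with no simplex $\ell$-face, let $v$ be a vertex, and let $G$ be a facet that misses $v$. Then at most $\ell-1$ edges from $v$ end on $G$.
\end{lemma}

\begin{proof}
Suppose that the edges $vu_1,\dots,vu_\ell$ end on $G$. The face they span lies in the cone they generate, and on the same side of the hyperplane $\aff G$ as $v$. This hyperplane passes through $u_1,\dots,u_\ell$, so the face is the simplex $\conv\{v,u_1,\dots,u_\ell\}$, a contradiction.
\end{proof}

Cubes will come from a familiar colouring criterion.

\begin{definition}
A \emph{pairing} of a polytope is a partition of its facets into classes, each consisting of one facet or of two disjoint facets.
\end{definition}

\begin{lemma}\label{lem:cube}
A pairing of a simple $k$-polytope $F$ has at least $k$ classes. If it has exactly $k$, then $F$ is a cube.
\end{lemma}

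\begin{proof}
The $k$ facets through a vertex belong to different classes. If there are no other classes, then every vertex lies on exactly one facet of each class. The edge that leaves one of these facets stays in the other $k-1$, so it ends on another facet of the same class. Hence each class has two members, and by such moves we reach all $2^k$ choices of one facet per class. So $F$ has the vertex--facet incidences of the $k$-cube.
\end{proof}

From now on, fix a linear function, the \emph{height}, that takes distinct values on the vertices of $P$. The next lemma is a weak form of one case of Nikulin's inequality \cite{Nikulin}. Counting faces by their lowest vertex is the standard way to prove such inequalities (see \cite{Khovanskii}), and we include the argument.

\begin{lemma}\label{lem:average}
Let $P$ be a simple $d$-polytope, let $f_j=f_j(P)$, and let $1\le j\le d/2$. Then
\[
\frac{f_{j-1}}{f_j}\le\frac{2j}{d-2j+2}
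\qquad\text{and}\qquad
\frac1{f_j}\sum_{\dim F=j}h_1(F)\le\frac{jd}{d-2j+2}.
\]
\end{lemma}

\begin{proof}
Let $a_v$ edges go up and $b_v=d-a_v$ edges go down from the vertex $v$. By (F1), exactly $\binom{a_v}{i}$ faces of dimension $i$ have lowest vertex $v$, so $f_i=\sum_v\binom{a_v}{i}$ for all $i$. Since $j\binom aj=(a-j+1)\binom a{j-1}$,
\[
2jf_j-(d-2j+2)f_{j-1}=\sum_v(a_v-b_v)\binom{a_v}{j-1}.
\]
Reversing the height gives the same identity with $a_v$ and $b_v$ exchanged. The two right-hand sides add up to
\[
\sum_v(a_v-b_v)\left[\binom{a_v}{j-1}-\binom{b_v}{j-1}\right]\ge0,
\]
which proves the first inequality. The second follows from it, since by (F1) the average of $h_1(F)$ equals $(d-j+1)f_{j-1}/f_j-j$.
\end{proof}

Let $F$ be a simple $k$-polytope and let $e_1,\dots,e_k$ be its edges at a vertex $v$. As in \cite[Lemma 2.3]{DFGLZ}, let $H_i$ be the facet of $F$ spanned by the edges other than $e_i$, and let $G_i$ be the facet of $F$ on which $e_i$ ends. For $j\ne i$ the edge $e_j$ lies in $H_i$, and so
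\begin{equation}\label{eq:meet}
G_j\cap H_i\ne\varnothing\qquad\text{for } j\ne i.
\end{equation}
We call $e_i$ \emph{blocked} in $F$ if $G_i$ also meets $H_i$. The main step is to count blocked edges.

\begin{proposition}\label{prop:main}
Let $\ell,k\ge2$ and $d>4k-4$, and let $P$ be a simple $d$-polytope with no simplex $\ell$-face. Then some $k$-face of $P$ has a pairing with fewer than
\[
k+\frac{2\ell k(k-1)}{d-4k+4}
\]
classes.
\end{proposition}

\begin{proof}
For a $k$-face $F$ with lowest vertex $v$, let $\beta(F)$ be the number of edges at $v$ that are blocked in $F$. Pair $H_i$ with $G_i$ whenever $e_i$ is not blocked, and leave all other facets of $F$ single. No facet is used twice: the $H_i$ contain $v$, the $G_i$ do not, and by \eqref{eq:meet} an unblocked $e_i$ has $G_i\neq G_j$ for all $j\neq i$. We have formed $k-\beta(F)$ pairs, so this pairing has $h_1(F)+\beta(F)$ classes.

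A face $F$ together with a blocked edge $e_i$ is determined by $e_i$ and the $(k-1)$-face $U=H_i$. The edge $e_i$ starts at the lowest vertex $v$ of $U$, and it ends on a facet of $P$ that meets $U$ and misses $v$. Given $U$, there are $h_1(U)$ such facets by (F2), and each receives at most $\ell-1$ edges from $v$ by Lemma~\ref{lem:simplex}. Therefore
\[
\sum_{\dim F=k}\beta(F)\ \le\ (\ell-1)\sum_{\dim U=k-1}h_1(U).
\]

Put $D=d-2k+2$. By Lemma~\ref{lem:average}, the average of $h_1(F)$ is at most $kd/D=k+2k(k-1)/D$, the average of $h_1(U)$ is at most $(k-1)d/D$, and $f_{k-1}(P)/f_k(P)\le 2k/D$. So the average number of classes is at most
\[
k+\frac{2k(k-1)}{D}+(\ell-1)\,\frac{(k-1)d}{D}\cdot\frac{2k}{D}\ \le\ k+2\ell k(k-1)\,\frac{d}{D^2}.
\]
Since $D^2>d(d-4k+4)$, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:general}
For $\ell,k\ge2$ we have $f_s(\ell,k)\le2(k-1)(\ell k+2)$.
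\end{corollary}

\begin{proof}
If $d\ge2(k-1)(\ell k+2)$, then $d-4k+4\ge2\ell k(k-1)$. By Proposition~\ref{prop:main}, a simple $d$-polytope with no simplex $\ell$-face has a $k$-face that admits a pairing with at most $k$ classes. This face is a cube by Lemma~\ref{lem:cube}.
\end{proof}

It remains to obtain the sharper constant for $\ell=2$. Blind and Blind \cite{BB} derived their theorem from the existence of disjoint facets in polytopes without triangles. For simple polytopes, their idea takes only a few lines.

\begin{lemma}\label{lem:avoid}
Let $H$ be a facet of a simple polytope $F$ with no simplex $\ell$-face. Then some nonempty face of $F$ of codimension at most $\ell-1$ is disjoint from $H$.
\end{lemma}

\begin{proof}
Among the vertices outside $H$, choose $w$ nearest to $\aff H$. Every edge from $w$ that approaches $\aff H$ ends on $H$, so there are at most $\ell-1$ such edges. By (F1), no point of the face spanned by the other edges at $w$ is nearer to $\aff H$ than $w$ is. So this face misses $H$.
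\end{proof}

\begin{corollary}\label{cor:two}
For $k\ge2$ we have $f_s(2,k)\le2k^2-1$.
\end{corollary}

\begin{proof}
Let $P$ be a simple $d$-polytope without triangles, where $d>2k^2-2$. This inequality is equivalent to $kd<(k+1)(d-2k+2)$, so Lemma~\ref{lem:average} gives a $k$-face $F$ with at most $2k$ facets. At any vertex of $F$, the facets $G_1,\dots,G_k$ are distinct by Lemma~\ref{lem:simplex}. Hence the $H_i$ and the $G_i$ are all the facets of $F$. By Lemma~\ref{lem:avoid}, some facet of $F$ is disjoint from $H_i$, and by \eqref{eq:meet} it can only be $G_i$. Thus $F$ has a pairing with $k$ classes, and it is a cube by Lemma~\ref{lem:cube}.
\end{proof}

Corollaries \ref{cor:general} and \ref{cor:two} together prove Theorem~\ref{thm:A}.

\begin{remark}
The bound in Corollary~\ref{cor:general} equals $4(k^2-1)+2k(k-1)(\ell-2)$. So it also implies the finer estimate $4k^2+\frac13k(k-1)(\ell-2)2^k$ for $\ell,k\ge3$ in \cite[Corollary 2.9]{DFGLZ}. For particular small parameters the methods of \cite{DFGLZ} can do better. For example, they give $f_s(3,4)\le47$ with the help of a classification of $4$-polytopes.
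\end{remark}

\section{A bound linear in $k$: Proof of Theorem B}\label{sec:B}

So far we have asked for a pairing with no surplus classes. We now allow a few, and remove them one at a time by passing to smaller faces.

\begin{proposition}\label{prop:prune}
Let $F$ be a simple $n$-polytope with no simplex $\ell$-face. Suppose that $F$ has a pairing with at most $n+m$ classes, where $m\ge0$ is an integer and $n>3(\ell-1)m$. Then $F$ has a cube face of dimension at least $n-3(\ell-1)m$.
\end{proposition}

\begin{proof}
We use induction on $m$. If there are exactly $n$ classes, Lemma~\ref{lem:cube} applies. Otherwise $m\ge1$ and there are more than $n$ classes. A vertex lies on only $n$ facets, so there is a class $\{H,H'\}$, possibly with $H=H'$, such that some vertex lies outside $H\cup H'$.

Among these vertices, choose $w$ nearest to $\aff H$. Every edge from $w$ that approaches $\aff H$ ends on $H$ or on $H'$, so there are at most $2(\ell-1)$ such edges. As in Lemma~\ref{lem:avoid}, the other edges at $w$ span a face $F_1$ disjoint from $H$. Since $w\notin H'$, the set $F_1\cap H'$ is empty or is a facet of $F_1$. In the second case we apply Lemma~\ref{lem:avoid} to it. Either way we obtain a face $F_2$ of $F$, of codimension $c\le3(\ell-1)$, that misses $H\cup H'$.

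The $c$ facets of $F$ that contain $F_2$ belong to $c$ different classes, and their partners miss $F_2$. Neither these classes nor $\{H,H'\}$ contribute a facet to $F_2$. By (F2), the remaining classes induce a pairing of $F_2$ with at most $(n-c)+(m-1)$ classes. By induction, $F_2$ has a cube face of dimension at least $n-c-3(\ell-1)(m-1)\ge n-3(\ell-1)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $P$ be a simple $d$-polytope with no simplex $\ell$-face, where $d\ge24\ell^2k$. Proposition~\ref{prop:main}, with $2k$ in place of $k$, gives a $2k$-face that has a pairing with $2k+m$ classes, where
\[
0\le m<\frac{8\ell k^2}{d-8k}\le\frac{8\ell k^2}{24\ell(\ell-1)k}=\frac{k}{3(\ell-1)}.
\]
By Proposition~\ref{prop:prune}, this face has a cube face of dimension at least $k$, and hence one of dimension exactly $k$.
\end{proof}

Together with the lower bound in Table~\ref{tab:bounds}, Theorems \ref{thm:A} and \ref{thm:B} place $f_s(\ell,k)$ between constant multiples of $\ell k$ and $\ell k\min\{\ell,k\}$. The order of growth remains open when both parameters are large.

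\begin{question}
Is there an absolute constant $C$ such that $f_s(\ell,k)\le C\ell k$ for all $\ell,k\ge2$?
\end{question}

\end{document}
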